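\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\load}{load}

\title{Balanced Sparse Cuts via APSP without Ball Carving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Kyng, Probst Gutenberg and Sachdeva (SOSA 2023) gave a deterministic reduction from finding balanced sparse cuts to approximate all-pairs shortest paths (APSP) under increasing edge weights. We give a simpler proof of their theorem. Our algorithm makes one pass over the edges of an expander and tries to route each along a short path. If this fails, it finds the cut by halving a set of sources $O(\log n)$ times and testing the balls around that set. The proof needs no search over distance scales, no ball carving and no degree reduction. For balance $b$, it also improves the approximation by a factor of $\log(1/b)$, and it makes at most $m$ updates to the APSP data structure on an $m$-edge graph, whatever the target conductance.
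\end{abstract}

\section{Introduction}

A balanced separator splits a graph into two large parts while cutting few edges. Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. For $S\subseteq V$, let $\vol(S)=\sum_{v\in S}\deg(v)$, let $\overline S=V\setminus S$, and let $\partial S$ be the set of edges between $S$ and $\overline S$. The \emph{conductance} of the cut $S$ is $|\partial S|/\min\{\vol(S),\vol(\overline S)\}$, and the cut is \emph{$b$-balanced} if both sides have volume at least $b\cdot\vol(V)$. We study the usual bicriteria problem:
\begin{quote}
On input $G$, $b$ and $\phi$, output a $b$-balanced cut of conductance at most $\phi$, or a proof that no $cb$-balanced cut has conductance below $\phi/\gamma$.
\end{quote}
Here $c$ is an absolute constant and $\gamma$ is the approximation factor. Chen, Kyng, Probst Gutenberg and Sachdeva~\cite{CKPS23} solve this problem deterministically, given an $\alpha$-approximate APSP data structure that supports weight increases. They achieve
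\[
\gamma=O\Big(\alpha\log n\cdot\log\frac1b\cdot\log\frac{\alpha\log n}{b\phi}\Big)
\]
with $O(m)$ queries, and with $O(\alpha m\phi^{-1}\log^3 n)$ updates and additional time.

\paragraph{Our Results.}
We prove this theorem by a shorter argument, which also removes the factor $\log(1/b)$ and lowers the number of updates to $m$ (Theorem~\ref{thm:main}).

We keep the plan of~\cite{CKPS23}. The edges of an explicit expander are treated as demands and routed along short paths in $G$, and edges of $G$ become heavier as they are used. If almost all demands are routed, the paths are the certificate. Otherwise we are left with weights of total $O(m)$ under which the demands are long on average, and we must turn these weights into a cut.

The new ingredient is the way we do this. Call the \emph{median radius} of a set $Z\subseteq V$ the least $r$ for which the ball of radius $r$ around $Z$ holds half of the volume. For $Z=V$ it is $0$. Split $Z$ into two halves. At the same radius, the ball around one of the halves still holds a quarter of the volume. Unless it meets a balanced sparse cut, this ball regains half of the volume after growing by $O(1/\phi)$. So after $\lceil\log n\rceil$ halvings we have either found the cut or reached a single vertex of median radius $O(\phi^{-1}\log n)$. One more look at the balls around that vertex gives the cut, or shows that the demands are short on average, which they are not.

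Three parts of the proof in~\cite{CKPS23} become unnecessary.
\begin{itemize}
\item \emph{Ball carving.} They find a ball with a thin boundary by an exponential-growth argument for a fractional volume, delete it, and repeat. They then bound the balance, the boundary and the cost of the union of the deleted balls. Our cut is a single ball in the original graph, found by ordinary runs of Dijkstra's algorithm.
\item \emph{Distance scales.} Their carving needs many demands that are long at one common scale, so their routing has $\log(1/b)$ rounds with increasing thresholds. We need only a lower bound on a sum of distances, so one pass with one threshold suffices.
\item \emph{Degree reduction.} They replace every vertex by an expander and must afterwards convert a cut of the new graph into a cut of $G$. We work in $G$ throughout.
\end{itemize}
The only result we quote in the main proof, apart from Dijkstra's algorithm, is the explicit expander construction that they also quote.

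\paragraph{Applications.}
Balanced sparse cuts drive divide-and-conquer algorithms on graphs~\cite{LR99} and the computation of expander decompositions~\cite{ST04,SW19}. We refer to~\cite{CKPS23} for a discussion. Our certificate is of the same kind as theirs, namely a low-congestion routing of all but $O(bm)$ edges of an expander.

\paragraph{Comparison to Previous Works.}
Leighton and Rao~\cite{LR99} obtained an $O(\log n)$-approximation from multicommodity flows, and Arora, Rao and Vazirani~\cite{ARV09} obtained $O(\sqrt{\log n})$ from semidefinite programming. The cut-matching game~\cite{KRV09} gives fast randomized algorithms. The first deterministic almost-linear-time algorithm with a subpolynomial approximation factor is due to Chuzhoy, Gao, Li, Nanongkai, Peng and Saranurak~\cite{CGL20}. The reduction of~\cite{CKPS23} is the closest work to ours. It is the simplest earlier proof we know of, and a recent study of algorithm simplification~\cite{EHZ26} uses it as the known simplification of~\cite{CGL20}.

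Our routing step is a variant of the one in~\cite{CKPS23}, which builds on the multiplicative-weights flow algorithms of~\cite{GK07,Fle00}. A single pass with exponential edge costs that rejects expensive requests is the online routing scheme of Awerbuch, Azar and Plotkin~\cite{AAP93}. Doubling lengths in place of multiplying them by $1+\eta$ is also a known device; see for example~\cite{CK24}. Giving each vertex $\deg(v)$ nodes of the expander is implicit in the degree reduction of~\cite{CGL20,CKPS23}.

The dichotomy in our rounding step, between a sparse cut and a large ball of small radius, is due to Leighton and Rao~\cite{LR99}, as is the final sweep outward from that ball. They prove the dichotomy by carving balls (region growing), a technique that remains in active use~\cite{Ana26,LS26}. Distances to \emph{random} sets of geometrically decreasing sizes appear in Bourgain's embedding~\cite{Bou85} and its application to sparse cuts~\cite{LLR95,AR98}. Each of our halving steps uses the familiar principle that expansion implies concentration of measure~\cite{AM85}. We have not seen the deterministic halving argument elsewhere, though it is elementary and may have been noticed before.

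\section{Main Result}

Logarithms are base $2$. We assume that $n\ge2$ and that $G$ has no isolated vertices, since these affect neither volumes nor cuts. The graph need not be connected. Parallel edges are allowed; where we write $O(\log n)$ for $\log(2m)$, we assume $m\le n^{O(1)}$.

\begin{theorem}\label{thm:main}
There are an absolute constant $c$ and a deterministic algorithm with the following guarantee. Given a graph $G$ with $n$ vertices and $m$ edges, an $\alpha$-approximate decremental APSP data structure, and parameters $\phi\in(0,1]$ and $b\in(0,1/4]$, the algorithm either
\begin{enumerate}
\item returns a $b$-balanced cut of conductance at most $\phi$, or
\item certifies that every $cb$-balanced cut has conductance at least
\[
\phi\cdot\Omega\left(\frac{1}{\alpha\log n\cdot\log\min\big\{2m,\ \alpha\log n/(b\phi)\big\}}\right),
\]
and in particular at least $\phi\cdot\Omega\big(1/(\alpha\log^2 n)\big)$.
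\end{enumerate}
It makes at most $m$ updates and $O(m)$ queries to the data structure, and uses $O(\alpha m\phi^{-1}\log n+m\log^2 n)$ further time.
\end{theorem}

\begin{remark}\label{rem:paths}
The paths returned by the data structure have $O(\alpha m\phi^{-1}\log n)$ edges in total.
\end{remark}

Each of these bounds is at least as good as its counterpart in \cite[Theorem~2.1]{CKPS23}. As in that paper, $c$ is inversely proportional to the expansion of the explicit expander.

The two instantiations given there follow at once. The deterministic data structures of~\cite{BGS21,Chu21}, in the form used in \cite[Section~3]{CKPS23}, have $\alpha=n^{o(1)}$. They process $\widetilde O(m)$ weight increases in total time $m^{1+o(1)}$, and take $n^{o(1)}$ time per distance query and per edge of a returned path. With Remark~\ref{rem:paths}, this gives the following.

\begin{theorem}
In deterministic time $m^{1+o(1)}/\phi$, one can find a $b$-balanced cut of conductance at most $\phi$, or certify that every $cb$-balanced cut has conductance at least $\phi/n^{o(1)}$.
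\end{theorem}

Those data structures themselves rely on~\cite{CGL20}. To avoid them, answer each of the $O(m)$ queries by Dijkstra's algorithm. Then $\alpha=1$, and each query, together with the work done on its path, costs $O(m\log n)$.

\begin{theorem}
In deterministic time $O(m^2\log n)$, one can find a $b$-balanced cut of conductance at most $\phi$, or certify that every $cb$-balanced cut has conductance at least $\phi\cdot\Omega\big(1/(\log n\cdot\log\frac{\log n}{b\phi})\big)$.
\end{theorem}

\section{Preliminaries}

\paragraph{Distances and Balls.}
For positive edge weights $w$, let $\dist_w$ be the shortest-path distance, which is $\infty$ between different components. For nonempty $Z\subseteq V$ and $0\le r<\infty$, let $\dist_w(Z,v)=\min_{z\in Z}\dist_w(z,v)$ and $B(Z,r)=\{v:\dist_w(Z,v)\le r\}$.

\paragraph{Expander Demands.}
We use the following standard construction.

\begin{theorem}[{\cite{GG81}; see \cite[Theorem~2.4]{CGL20}}]\label{thm:expander}
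There are a constant $\psi_0>0$ and a deterministic algorithm that, given $N\ge2$, builds in $O(N)$ time an $N$-node graph of maximum degree at most $9$ in which every node set $A$ has at least $\psi_0\min\{|A|,N-|A|\}$ edges leaving it.
\end{theorem}

Take this graph for $N=2m$, and label its nodes by vertices of $G$ so that each $v$ is used $\deg(v)$ times. Each expander edge gives a \emph{demand} $(u,v)$, the pair of labels at its ends. Let $H$ be the list of demands, with repetitions. Then $|H|\le9m$, and:
\begin{itemize}
\item[(H1)] each vertex $v$ occurs at most $9\deg(v)$ times as an endpoint of a demand;
\item[(H2)] each cut $X$ of $G$ separates at least $\psi_0\min\{\vol(X),\vol(\overline X)\}$ demands.
\end{itemize}
To \emph{route} a demand is to choose a path in $G$ between its endpoints. The \emph{congestion} of a collection of paths is the largest number of them that share an edge.

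\paragraph{Decremental APSP.}
An $\alpha$-approximate decremental APSP data structure stores $G$ with weights $w$. An \emph{update} increases one weight. The query $\textsc{QueryDistance}(u,v)$ returns a number $\ell$ with $\dist_w(u,v)\le\ell\le\alpha\dist_w(u,v)$, and $\textsc{QueryPath}(u,v)$ returns a $u$--$v$ path of weight at most $\ell$. We may assume that the path is simple, since removing cycles only lowers its weight.

\section{Our Algorithm}

Call a cut \emph{good} if it is $b$-balanced and has conductance at most $\phi$. We fix three parameters:
\[
L=\frac{5\lceil\log n\rceil}{\phi},\qquad T=\frac Lb,\qquad K=\lceil36\alpha L\rceil\le37\alpha L .
\]
Here $L$ bounds the typical distance when no good cut is found, $T$ is the value at which we truncate distances, and $K$ is the number of uses after which an edge doubles its weight. The algorithm first tries to route $H$. If it cannot, it extracts a good cut from the weights it has built.

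\subsection{Routing in One Pass}

\begin{lemma}\label{lem:route}
Algorithm~\ref{alg:route} returns either
\begin{enumerate}
\item positive weights $w$ with $\|w\|_1\le2m$ and $\sum_{(u,v)\in H}\min\{\dist_w(u,v),T\}>36Lm$, or
\item paths that route all but at most $37bm$ demands with congestion at most $K\log(4\min\{m,\alpha T\})$.
\end{enumerate}
It makes at most $m$ updates and $O(m)$ queries, the returned paths have at most $Km$ edges in total, and it uses $O(Km)$ further time.
\end{lemma}

\begin{algorithm}[ht]
\DontPrintSemicolon
Set $\Lambda\gets0$, and $w_e\gets1$, $\load_e\gets0$ for all $e\in E$. Initialize APSP on $(G,w)$.\;
\ForEach{demand $(u,v)\in H$}{
  $\ell\gets\textsc{QueryDistance}(u,v)$;\quad $\Lambda\gets\Lambda+\min\{\ell,\alpha T\}$.\;
  \If{$\Lambda>Km$}{\Return $w$.\label{ln:stop}\;}
  \If{$\ell\le\alpha T$}{
    Route $(u,v)$ along $P\gets\textsc{QueryPath}(u,v)$.\;
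    \ForEach{$e\in P$}{
      Increment $\load_e$. If $K$ now divides $\load_e$, double $w_e$ and update APSP.\;
    }
  }
}
\Return the routed paths.\label{ln:done}\;
\caption{$\textsc{Route}(G,H)$}\label{alg:route}
\end{algorithm}

\paragraph{The Algorithm.}
Each demand is examined once and is routed if its estimated length is at most $\alpha T$. The counter $\Lambda$ adds up the truncated estimates, and we give up when it exceeds the budget $Km$. The weights satisfy $w_e=2^{\lfloor\load_e/K\rfloor}$.

\paragraph{Total Weight.}
Let each routed path pay each of its edges the weight that the edge has when the path is chosen. A path pays at most the amount its demand added to $\Lambda$, and it is routed only if $\Lambda\le Km$ after that addition. So all payments total at most $Km$. An edge goes from weight $x$ to weight $2x$ only after $K$ payments of $x$. Hence the weights grow by at most $Km/K$ in total, and at all times
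\begin{equation}\label{eq:weight}
\|w\|_1\le2m .
\end{equation}

\paragraph{Correctness (Stopping in Line~\ref{ln:stop}).}
Distances never decrease. So each demand $(u,v)$ examined so far has added at most $\alpha\min\{\dist_w(u,v),T\}$ to $\Lambda$, where $w$ denotes the returned weights. Since $\Lambda>Km\ge36\alpha Lm$, the first outcome holds.

\paragraph{Correctness (Finishing in Line~\ref{ln:done}).}
Each unrouted demand added $\alpha T$ to $\Lambda$, so there are at most $Km/(\alpha T)\le37bm$ of them. An edge is doubled only when it lies on a path of weight at most $\alpha T$, so $w_e\le2\alpha T$. Also $w_e\le2m$ by~\eqref{eq:weight}. Therefore $\load_e<K\log(2w_e)\le K\log(4\min\{m,\alpha T\})$, and the second outcome holds.

\paragraph{Running Time.}
There are at most two queries per demand. Each update raises $\|w\|_1$ by at least $1$, so by~\eqref{eq:weight} there are at most $m$ updates. Each payment is at least $1$, so the paths have at most $Km$ edges in total. This also bounds the remaining work and completes the proof of Lemma~\ref{lem:route}.\qed

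\subsection{Extracting the Cut}

The next lemma says that weights of small total either reveal a good cut or leave most of the graph close to one vertex.

\begin{lemma}\label{lem:halve}
Given positive weights $w$ with $\|w\|_1\le2m$, Algorithm~\ref{alg:halve} runs in $O(m\log^2n)$ time and returns either a good cut or a vertex $z$ with
\[
\sum_{v\in V}\deg(v)\min\{\dist_w(z,v),T\}\le4Lm .
\]
\end{lemma}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:paths}]
Build $H$ and run Algorithm~\ref{alg:route}.

Suppose it returns paths. They are the certificate, with $c=37/\psi_0$. Indeed, let $X$ be a $cb$-balanced cut and let $s=\min\{\vol(X),\vol(\overline X)\}$, so that $\psi_0s\ge74bm$. By (H2), the cut separates at least $\psi_0s-37bm\ge\psi_0s/2$ routed demands, and each of their paths uses an edge of $\partial X$. By the congestion bound,
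\[
\frac{|\partial X|}{s}\ge\frac{\psi_0}{2K\log(4\min\{m,\alpha T\})}.
\]
This is the claimed bound, because $K=O(\alpha\phi^{-1}\log n)$ and $\alpha T=O(\alpha\log n/(b\phi))$.

Suppose instead that it returns weights $w$. Run Algorithm~\ref{alg:halve} on them. If this returned a vertex $z$, then the triangle inequality through $z$ and (H1) would give
\[
\sum_{(u,v)\in H}\min\{\dist_w(u,v),T\}\le9\sum_{v\in V}\deg(v)\min\{\dist_w(z,v),T\}\le36Lm,
\]
contradicting Lemma~\ref{lem:route}. So it returns a good cut, which we output. The resource bounds are those of the two lemmas.
\end{proof}

It remains to prove Lemma~\ref{lem:halve}. For nonempty $Z\subseteq V$, write
\[
\mu_Z(r)=\frac{\vol(B(Z,r))}{2m},\qquad \rho(Z)=\min\{r\ge0:\mu_Z(r)\ge1/2\},
\]
with $\rho(Z)=\infty$ if there is no such $r$. This is the median radius of $Z$. To \emph{sweep} $Z$ is to run Dijkstra's algorithm from the source set $Z$, compute $\rho(Z)$, and test whether any ball $B(Z,r)$ is a good cut. The balls are prefixes of the Dijkstra order, so their volumes and boundary sizes can be maintained as vertices are added, and a sweep takes $O(m\log n)$ time.

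\begin{algorithm}[ht]
\DontPrintSemicolon
$Z\gets V$.\;
\While{$|Z|>1$}{
  Split $Z$ arbitrarily into $Z_1$ and $Z_2$, with sizes differing by at most one.\;
  Sweep $Z_1$ and $Z_2$. If either sweep finds a good cut, \Return it.\;
  $Z\gets$ whichever of $Z_1,Z_2$ has the smaller value of $\rho$.\;
}
\Return the only vertex $z$ of $Z$.\;
\caption{$\textsc{HalveAndSweep}(G,w)$}\label{alg:halve}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
There are at most $\lceil\log n\rceil$ iterations, which gives the running time. Assume that no sweep finds a good cut.

\emph{One sweep.} Let $Y$ be any swept set. An edge $xy$ with $\dist_w(Y,x)\le\dist_w(Y,y)$ lies in $\partial B(Y,r)$ exactly when $\dist_w(Y,x)\le r<\dist_w(Y,y)$, and this range of $r$ has length at most $w_{xy}$. Hence $\int_0^\infty|\partial B(Y,r)|\,dr\le\|w\|_1\le2m$. No ball is good, so every $b$-balanced ball has $|\partial B(Y,r)|>2m\phi\min\{\mu_Y(r),1-\mu_Y(r)\}$. Together these give
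\begin{equation}\label{eq:sweep}
\int_{\{r\,:\,b\le\mu_Y(r)\le1-b\}}\min\{\mu_Y(r),1-\mu_Y(r)\}\,dr\le\frac1\phi .
\end{equation}

\emph{One halving.} Consider an iteration that starts with $\rho(Z)<\infty$. Since $B(Z,r)=B(Z_1,r)\cup B(Z_2,r)$, some $Y\in\{Z_1,Z_2\}$ has $\mu_Y(\rho(Z))\ge1/4$. For every $r$ with $\rho(Z)\le r<\rho(Y)$ we then have $b\le1/4\le\mu_Y(r)<1/2$. So~\eqref{eq:sweep} gives $\rho(Y)\le\rho(Z)+4/\phi$, and the half that we keep does at least as well. Starting from $\rho(V)=0$, we end with
\[
\rho(\{z\})\le\frac{4\lceil\log n\rceil}{\phi}.
\]

\emph{The last set.} The set $Y=\{z\}$ was swept in the last iteration. We have
\[
\frac1{2m}\sum_{v\in V}\deg(v)\min\{\dist_w(z,v),T\}=\int_0^T\big(1-\mu_Y(r)\big)\,dr .
\]
The radii $r<\rho(Y)$ contribute at most $\rho(Y)$ to the integral. The radii with $1-\mu_Y(r)<b$ contribute at most $bT=L$. All other radii have $1/2\le\mu_Y(r)\le1-b$, so by~\eqref{eq:sweep} they contribute at most $1/\phi$. The integral is therefore at most $(4\lceil\log n\rceil+1)/\phi+L\le2L$, as required.
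\end{proof}

\end{document}
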